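\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\bfv}{\mathbf v}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\tR}{\tilde R}
\newcommand{\tq}{\tilde q}
\newcommand{\tu}{\tilde u}
\newcommand{\la}{\langle}
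\newcommand{\ra}{\rangle}

\begin{document}

\title[Lifespan of a Self-Gravitating Fluid]{On the Lifespan of a Self-Gravitating Incompressible Fluid with Free Boundary: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A planar body of inviscid, incompressible, irrotational fluid, surrounded by vacuum and held together by its own gravity, is in equilibrium when it is a disc in uniform motion. Bieri, Miao, Shahshahani and Wu proved that this free boundary problem is locally well-posed for smooth data, and that perturbations of size $\epsilon$ of a disc exist for a time at least $c\epsilon^{-2}$. We give a short, self-contained proof of both statements. It uses one system of equations, written in Riemann mapping coordinates, and one energy identity. The long lifespan comes from a cubic correction of the energy which never has to be computed. Its symbol is an algebraic function of the frequencies, and the estimates it must satisfy follow from the absence of three-wave resonances and the maximum modulus principle.
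\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a bounded, simply connected body of inviscid, incompressible and irrotational fluid in the plane. The fluid is surrounded by vacuum, has no surface tension, and is attracted by its own gravity. The boundary of the fluid region $\Omega(t)$ moves with the velocity $\bfv$, which together with the pressure $P$ obeys the Euler--Poisson system
\begin{equation}\label{euler}
\begin{cases}
\bfv_t+(\bfv\cdot\nabla)\bfv=-\nabla P-\nabla\phi &\text{in }\Omega(t),\\
\operatorname{div}\bfv=\operatorname{curl}\bfv=0&\text{in }\Omega(t),\\
P=0&\text{on }\partial\Omega(t),
\end{cases}
\qquad \nabla\phi(x)=\iint_{\Omega(t)}\frac{x-y}{|x-y|^2}\,d^2y .
\end{equation}
Discs in uniform translation are equilibria. Well-posedness depends on the Taylor sign condition $\partial P/\partial\mathbf n<0$, where $\mathbf n$ is the exterior normal. Assuming this condition and allowing vorticity, Nordgren \cite{Nor} obtained local solutions in three dimensions, and Lindblad and Nordgren \cite{LN} proved a priori estimates in two. For \eqref{euler}, Bieri, Miao, Shahshahani and Wu \cite{BMSW} showed that the condition is automatic and that the problem is locally well-posed. They also showed that perturbations of size $\epsilon$ of a disc live for a time of order $\epsilon^{-2}$, rather than the $\epsilon^{-1}$ given by the local theory. Our aim is a short proof of their theorem.

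The theorem is stated in terms of the boundary. Identify $\R^2$ with $\C$, and let $z(t,\alpha)$, $\alpha\in\R/2\pi\mathbb Z$, be a counterclockwise Lagrangian parametrization of $\partial\Omega(t)$. Since $\nabla P$ is normal to the boundary, \eqref{euler} becomes
\begin{equation}\label{z eq}
\begin{cases}
z_{tt}+iaz_\alpha=-\nabla\phi(z)\quad\text{for a real function }a,\\
\bar z_t\text{ is the boundary value of a holomorphic function in }\Omega(t).
\end{cases}
\end{equation}
In \cite{BMSW} the second line is written $H\bar z_t=\bar z_t$, with $H$ the Hilbert transform of $\partial\Omega(t)$. By a \emph{classical solution} we mean a solution $z\in C^2([0,T);H^5)$ such that each $z(t,\cdot)$ is an embedding. This class contains the one in which uniqueness is proved in \cite{BMSW}.

\begin{theorem}\label{thm: main}
Let $z_0(\alpha)=e^{i\alpha}+\epsilon f(\alpha)$ parametrize, counterclockwise, the boundary of a smooth, bounded, simply connected domain $\Omega_0$ of area $\pi$. Let $z_1=v_0+\epsilon g$, where $v_0\in\C$, the functions $f,g$ are smooth, and $\bar g$ is the boundary value of a holomorphic function in $\Omega_0$. Then for some $T>0$ the system \eqref{z eq} has a unique classical solution on $[0,T)$ with $(z,z_t)|_{t=0}=(z_0,z_1)$, and this solution is smooth. Moreover there are $\epsilon_0,c>0$, depending only on an upper bound for $\|f\|_{C^7}+\|g\|_{C^7}$, such that for $0<\epsilon\le\epsilon_0$ the solution extends to $[0,c\epsilon^{-2}]$.
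\end{theorem}

\begin{remark}
The first assertion requires no smallness. In the second, the perturbation remains of size $\epsilon$ on the whole interval; see Theorem \ref{thm: long}.
\end{remark}

We briefly recall related work, most of which concerns gravity water waves. Conformal coordinates were used for that problem by Dyachenko, Kuznetsov, Spector and Zakharov \cite{DKSZ}, and by Wu \cite{Wu97}, who proved local well-posedness for large data. The unknowns we use are adapted from A.~I.~Dyachenko \cite{Dya}. Conformal formulations for a bounded drop appear in \cite{SDya,LP}.

Normal forms for dispersive equations go back to Shatah \cite{Sha}. Wu \cite{Wu09} found nonlinear changes of unknown and of coordinates which make the water wave equation cubic. The proof in \cite{BMSW} constructs such changes for \eqref{z eq}, and \cite{BMSW2} extends them to constant vorticity. A second approach leaves the equation alone and adds a cubic term to the energy; see Delort \cite{Del} and Hunter, Ifrim, Tataru and Wong \cite{HITW}. Hunter, Ifrim, Tataru and Harrop-Griffiths applied it to water waves in conformal coordinates \cite{HIT,IT,HGIT}, obtaining the correction from an explicitly computed normal form. Paradifferential normal forms give other lifespan results for water waves \cite{BFP,LMMT}. Our proof follows the second approach, and the quasilinear system of Lemma \ref{lem: structure} is a version for the disc of the one in \cite{HIT}. From \cite{BMSW} we borrow the use of the center of mass frame, and the positivity of the Taylor coefficient in conformal coordinates, which goes back to \cite{Wu97}. Both are proved again below, and no result of \cite{BMSW} is assumed.

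Let us describe the argument. In Riemann mapping coordinates the only singular integrals are Fourier multipliers, and the gravity is a lower order term. The standard energy $E$ then satisfies $dE/dt=\cD(u)$, where $\cD$ is a smooth function on the Sobolev space controlled by $E$. This gives the local theory. Near the disc, $\cD$ is a cubic form plus a quartic error. The $k$th Fourier mode oscillates with frequency $\omega(k)=\sqrt{k-1}$, and
\begin{equation}\label{resonance}
\prod_{\pm,\pm}\big(\omega(j+k)\pm\omega(j)\pm\omega(k)\big)=1-4(j-1)(k-1)
\end{equation}
is an odd integer. Hence there are no three-wave resonances. The cubic form can be removed by a correction whose symbol is that of the form divided by the resonance function.

In a quasilinear problem, the difficulty is that the time derivative of the correction seems to lose a derivative. The loss disappears if the symbol, as a function of the high frequency $k$, is bounded and has differences of size $O(1/k)$. One usually verifies this by computing the symbol and exhibiting cancellations. Here we observe that the symbol is an algebraic function of $k$, and that the ordinary energy estimate already forces it to be bounded. It is therefore holomorphic in $\sqrt k$ at infinity, and the maximum principle and Cauchy's estimate give all that is needed. This step, which we have not seen elsewhere, replaces the cubic equations, the second change of coordinates and the Coifman--McIntosh--Meyer estimates of \cite{BMSW}.

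\subsection{Organization of the paper}
Section \ref{sec: tools} contains two elementary estimates. In Section \ref{sec: RM} we pass to Riemann mapping coordinates, and in Section \ref{sec: energy} we derive the energy identity. The correction is constructed in Section \ref{sec: normal form}, and the lifespan bound follows in Section \ref{sec: long}. Local well-posedness is stated in Section \ref{sec: RM} and proved in Section \ref{sec: local}. Appendix \ref{app: RM} recalls the regularity of the Riemann mapping, and a list of notations precedes the references.

\section{Analysis Tools}\label{sec: tools}

We write $w=e^{i\theta}$ for a point of the unit circle $\T=\partial\D$, and set
\[
f=\sum_k\hat f(k)w^k,\qquad \la f,g\ra=\frac1{2\pi}\int_0^{2\pi} f\bar g\,d\theta,\qquad D=-i\partial_\theta,\qquad m(D)w^k=m(k)w^k .
\]
A norm without subscript is the $L^2$ norm or the operator norm on $L^2$. We call $f$ \emph{holomorphic} if $\hat f(k)=0$ for $k<0$, and identify it with its extension to $\D$, where $D=w\,d/dw$. Let $\Pi$ be the multiplier with symbol $1$, $\frac12$, $0$ for $k>0$, $k=0$, $k<0$ respectively. Thus $f=\Pi f+\overline{\Pi\bar f}$ for every $f$.

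We use the product and Moser estimates in $H^s(\T^d)$ for $d=1,2$ and $s>d/2$ (see \cite[Section 2.8]{BCD}). The first is $\|fg\|_{H^s}\lesssim\|f\|_{H^s}\|g\|_{L^\infty}+\|f\|_{L^\infty}\|g\|_{H^s}$. For the second, let $\Phi$ be smooth on an open subset of $\C$. Then $f\mapsto\Phi(f)$ is a smooth map in $H^s$ on the functions with values in that set, and $\|\Phi(f)\|_{H^s}\lesssim1+\|f\|_{H^s}$ when the values lie in a fixed compact subset.

We say that $m:\mathbb Z\to\C$ has order $\mu$ if
\[
|m|_\mu:=\sup_k\big(\la k\ra^{-\mu}|m(k)|+\la k\ra^{1-\mu}|m(k+1)-m(k)|\big)<\infty,\qquad \la k\ra=1+|k| .
\]

\begin{lemma}\label{lem: commutator}
For $\mu\ge0$,
\[
\|[m(D),a]f\|\lesssim|m|_\mu\big(\|a\|_{H^2}\|f\|_{H^{\mu-1}}+\|a\|_{H^\mu}\|f\|_{H^1}\big),
\]
and the last term may be omitted if $\mu\le1$.
\end{lemma}
\begin{proof}
The commutator equals $\sum_{k,l}(m(k+l)-m(k))\hat a(l)\hat f(k)w^{k+l}$. If $|l|\le|k|/2$, summing differences gives $|m(k+l)-m(k)|\lesssim|m|_\mu|l|\la k\ra^{\mu-1}$. Otherwise $|m(k+l)-m(k)|\lesssim|m|_\mu|l|^\mu$, which implies the previous bound when $\mu\le1$. Now use Young's inequality and $\sum|\hat f(k)|\lesssim\|f\|_{H^1}$.
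\end{proof}

For holomorphic $f$ and $g$ define
\begin{equation}\label{bracket}
\{f,g\}:=\bar f\,Dg-D\Pi(\bar fg).
\end{equation}

\begin{lemma}\label{lem: bracket}
For $s\ge2$ we have $\|\{f,g\}\|_{H^s}\lesssim\|f\|_{H^s}\|g\|_{H^2}+\|f\|_{H^2}\|g\|_{H^s}$. Moreover $\{f,f\}$ is real and $\{f,f\}\ge|f-f(0)|^2$.
\end{lemma}
\begin{proof}
For $j,k\ge0$ we have $\{w^j,w^k\}=\min(j,k)\,w^{k-j}$. Since $|k-j|\le\max(j,k)$, the estimate follows from Young's inequality. The same formula gives $\{f,f\}=\sum_{l\ge1}\big|\sum_{k\ge l}\hat f(k)w^k\big|^2$.
\end{proof}

\section{Riemann Mapping Coordinates}\label{sec: RM}

By the Cauchy--Pompeiu formula, $\overline{\nabla\phi}(x)=\pi(\bar x-\mathfrak g(x))$ in $\overline\Omega$, where
\[
\mathfrak g(x)=\frac1{2\pi i}\oint_{\partial\Omega}\frac{\bar y\,dy}{y-x},\qquad x\in\Omega,
\]
is holomorphic. From now on we rescale time by the factor $\sqrt\pi$, which does not affect Theorem \ref{thm: main}. The first equation in \eqref{z eq} then reads
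\begin{equation}\label{zbar eq}
\bar z_{tt}=ia\bar z_\alpha+\mathfrak g(z)-\bar z .
\end{equation}

\subsection{Basic Identities}
Let $X^s$ be the real Hilbert space of holomorphic pairs $u=(R,q)\in H^s\times H^{s+1/2}$ with $R(0)\in\R$ and $q(0)=0$. We denote its norm by $\|u\|_s$. For an integer $s\ge2$, let $\cO^s\subset X^s$ be the open set on which $R(0)>0$, $R$ has no zero in $\overline\D$, and
\[
Z(w):=\int_0^w\frac{dw'}{R(w')}
\]
is injective on $\overline\D$. We think of $Z$ as the Riemann mapping onto the fluid region $\Omega=Z(\D)$, and of $V:=q/w$ as $\bar\bfv\circ Z$. The unit disc at rest is $u_*=(1,0)$. Put
\[
G=\mathfrak g\circ Z,\qquad p=\Pi(\bar qR+q\bar R),\qquad b=-2\Im\Pi(q\bar R),\qquad A=\{V,V\}+\{Z,Z\}.
\]
Thus $p$ is the holomorphic function which is real at $0$ and has real part $\Re(\bar qR)$ on $\T$. On $\T$ we have
\begin{equation}\label{pb}
p+ib=\bar qR,\qquad A\ge|Z|^2>0 ,
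\end{equation}
the latter by Lemma \ref{lem: bracket}. The system we study is $u_t=\cF(u)$, where
\begin{equation}\label{system}
\begin{aligned}
\cF_1(u)&=p\,DR-R\,(1+D)p,\\
\cF_2(u)&=p\,(D-1)q-R\,D\Pi(|q|^2+|Z|^2)+wG .
\end{aligned}
\end{equation}
Both components are holomorphic. At $w=0$ the first is real and the second vanishes.

Call a map from $\cO^s$ to a Sobolev space \emph{tame} if it is smooth and, for each compact $\cK\subset\cO^2$, its norm is at most $C_\cK(1+\|u\|_s)$ for $u\in\cK\cap\cO^s$.

\begin{lemma}\label{lem: structure}
We have $\cF(u)=\cN(u)-\cL_uu$, where
\begin{align*}
\cL_u(\tR,\tq)&=\big(b\tR_\theta+|R|^2D\tq,\ \ b\tq_\theta-A\tR\big),\\
\cN(u)&=\big(R(\{q,R\}+\{R,q\}-p),\ \ w(G-\bar Z)+ibq\big).
\end{align*}
For $s\ge2$ the maps $A,b,G:\cO^s\to H^{s+1/2}$, $\cN:\cO^s\to H^s\times H^{s+1/2}$ and $\cF:\cO^s\to X^{s-1}$ are tame.
\end{lemma}
\begin{proof}
By \eqref{bracket},
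\[
Dp=\bar qDR+\bar RDq-\{q,R\}-\{R,q\},\qquad D\Pi(|q|^2+|Z|^2)=\bar VDV+\bar ZDZ-A .
\]
Insert these in \eqref{system} and use $(p-\bar qR)D=-b\partial_\theta$. This gives the first component. Using also $(D-1)q=wDV$ and $R\,DZ=w$, we get
\begin{equation}\label{F2}
\cF_2=AR+w(G-\bar Z-bV_\theta),
\end{equation}
which is the second component because $wV_\theta=q_\theta-iq$.

The map $Z$ is tame into $H^{s+1}$. The claim for $A$ follows from Lemma \ref{lem: bracket}, and so does the claim for $b$, since $D\Pi(q\bar R)=\bar RDq-\{R,q\}$. For $G$, consider
\begin{equation}\label{K}
K(w,w'):=\frac{Z(w)-Z(w')}{w-w'}=\sum_{j,k\ge0}\hat Z(j+k+1)\,w^jw'^k .
\end{equation}
It has no zero on $\overline\D\times\overline\D$, and $\|K\|_{H^{s+1/2}(\T^2)}\approx\|Z\|_{H^{s+1}}$. The branch of $\log K$ which is real at the origin has mean $-\log R(0)$ and gradient $\nabla K/K$. It is therefore tame into $H^{s+1/2}(\T^2)$. For $|w|<1$,
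\[
G(w)=\frac1{2\pi i}\oint_\T\overline{Z(w')}\Big(\frac1{w'-w}+\partial_{w'}\log K\Big)dw' .
\]
The first term contributes $\overline{Z(0)}=0$. Integrating the second by parts,
\begin{equation}\label{G}
G(w)=\frac1{2\pi}\int_0^{2\pi}\log K(w,w')\,\overline{DZ(w')}\,d\theta',\qquad w'=e^{i\theta'} .
\end{equation}
Hence $G$ is tame into $H^{s+1/2}$. The remaining claims follow from the product estimate and Lemma \ref{lem: bracket}.
\end{proof}

\subsection{The Relation with the Lagrangian Equation}
We write $D_t=\partial_t+b\partial_\theta$.

\begin{proposition}\label{prop: equivalence}
(a) Let $z$ be a classical solution with $0\in\Omega(t)$. Let $Z(t,\cdot):\D\to\Omega(t)$ be the Riemann mapping with $Z(t,0)=0$ and $Z'(t,0)>0$. Define $h$ and $V$ by $z=Z(t,e^{ih})$ and $\bar z_t=V(t,e^{ih})$. Then $u=(1/Z',wV)$ belongs to $C_t\cO^3\cap C^1_tX^2$ and solves $u_t=\cF(u)$, and $h_t=b(t,h)$.

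(b) Conversely, let $u$ be a smooth solution of $u_t=\cF(u)$. Let $h$ solve $h_t=b(t,h)$, with $h(0,\cdot)$ a smooth increasing diffeomorphism of $\R/2\pi\mathbb Z$. Then $z=Z(t,e^{ih})$ is a smooth solution of the boundary problem, with $\bar z_t=V(t,e^{ih})$ and $a>0$.
\end{proposition}
\begin{proof}
Differentiation in $w$ shows that $R_t=\cF_1$ is equivalent to $Z_t=p\,DZ$. By \eqref{pb} this gives $D_tZ=(p+ib)DZ=\bar V$. Note also that $i|R|^2\bar Z_\theta=\bar wR$. So whenever $h_t=b(t,h)$ and $R_t=\cF_1$, equation \eqref{zbar eq} reads
\[
D_tV=\tilde A\bar wR+G-\bar Z,\qquad \tilde A:=|R|^{-2}(ah_\alpha)\circ h^{-1}.
\]
By \eqref{F2} this is the same as
\begin{equation}\label{AA}
q_t-\cF_2=(\tilde A-A)R .
\end{equation}
Part (b) follows by choosing $a$ so that $\tilde A=A$.

For (a), Lemma \ref{lem: RM} and the embedding $H^5\subset C^{4,1/2}$ show that $Z,V\in C_tC^4\cap C^1_tC^3$ on $\T$. This gives the regularity of $u$. Differentiating $z=Z(t,e^{ih})$ in time gives
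\[
Z_t/DZ+i\,h_t\circ h^{-1}=\bar qR .
\]
The function $Z_t/DZ$ is holomorphic and real at $0$, so it equals $p$. Hence $R_t=\cF_1$ and $h_t=b(t,h)$. Finally, by \eqref{AA} the real function $\tilde A-A$ is holomorphic and vanishes at $0$, so it is zero.
\end{proof}

The following local result is proved in Section \ref{sec: local}.

\begin{theorem}\label{thm: lwp}
For each smooth $u_0\in\cO^2$ the equation $u_t=\cF(u)$ has a smooth solution with $u(0)=u_0$ on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $u([0,T^*))$ is not contained in a compact subset of $\cO^4$. Solutions are unique in $C_t\cO^3\cap C^1_tX^2$.
\end{theorem}

\subsection{Center of Mass}
We call a solution \emph{normalized} if at all times
\begin{equation}\label{normalized}
|\Omega|=\pi,\qquad \iint_\Omega x\,d^2x=0,\qquad\iint_\Omega\bfv\,d^2x=0 .
\end{equation}

\begin{lemma}\label{lem: center}
A smooth solution which satisfies \eqref{normalized} at $t=0$ is normalized. If \eqref{normalized} holds and $u-u_*=(r,q)$ is small in $X^2$, then
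\begin{equation}\label{low modes}
|\hat r(0)|+|\hat r(1)|+|\hat q(1)|\lesssim\|u-u_*\|_2^2 .
\end{equation}
\end{lemma}
\begin{proof}
The region moves with the divergence free field $\bfv$. Hence its area is constant, and
\[
\frac d{dt}\iint_\Omega x=\iint_\Omega\bfv,\qquad\frac d{dt}\iint_\Omega\bfv=\iint_\Omega\big(\bfv_t+(\bfv\cdot\nabla)\bfv\big).
\]
As $\bfv$ is curl free, $\bfv_t+(\bfv\cdot\nabla)\bfv+\pi^{-1}\nabla\phi$ is a gradient $-\nabla P$. By \eqref{zbar eq} it is normal to $\partial\Omega$. Thus $P$ is constant on $\partial\Omega$, and $\iint_\Omega\nabla P=0$. Also $\iint_\Omega\nabla\phi=0$, because the kernel in \eqref{euler} is odd. This proves the first claim.

For the second, $Z'=1-r+O(\|r\|_{H^2}^2)$. Up to quadratic errors, the averages over $\D$ of $|Z'|^2$, $Z|Z'|^2$ and $V|Z'|^2$ are therefore $1-2\hat r(0)$, $-\frac12\overline{\hat r(1)}$ and $\hat q(1)$. By \eqref{normalized} these averages equal $1$, $0$ and $0$.
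\end{proof}

\section{Energy Estimates}\label{sec: energy}

Fix an integer $s\ge2$. Let $\omega$, $\Lambda_1$, $\Lambda_2$ be the multipliers whose symbols vanish for $k\le1$ and equal
\[
\sqrt{k-1},\qquad k^s,\qquad k^s\frac{k+1}{\sqrt{k-1}}
\]
for $k\ge2$. Their orders are $\frac12$, $s$ and $s+\frac12$. Moreover $\Lambda_1D=\omega\Lambda_2-\Lambda_1$, and $\Lambda_2-\omega\Lambda_1$ has order $s-\frac12$. For $u\in\cO^s$ put
\[
\gamma=\sqrt A/|R|,\qquad\sigma=\sqrt A\,|R|,\qquad\text{so that}\qquad\gamma|R|^2=\sigma,\quad\gamma\sigma=A .
\]
To $\tu=(\tR,\tq)\in X^s$ we associate
\[
U_\pm=\gamma\Lambda_1\tR\pm i\Lambda_2\tq,\qquad E=\tfrac12\big(\|U_+\|^2+\|U_-\|^2\big)=\|\gamma\Lambda_1\tR\|^2+\|\Lambda_2\tq\|^2 .
\]
Thus $E+\|\tu\|_0^2\approx\|\tu\|_s^2$, uniformly for $u$ in a compact subset of $\cO^2$.

\begin{proposition}\label{prop: energy}
Let $u\in C_t\cO^s\cap C^1_tX^2$ and $\tu\in C_tX^{s+1}\cap C^1_tX^s$ satisfy $\tu_t+\cL_u\tu=(\varphi_1,\varphi_2)$. Then
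\begin{equation}\label{U eq}
D_tU_\pm=\pm i\sigma\omega U_\pm+F_\pm,\qquad F_\pm=(D_t\gamma)\Lambda_1\tR+\gamma(\Lambda_1\varphi_1+J_1)\pm i(\Lambda_2\varphi_2+J_2),
\end{equation}
where
\begin{align*}
J_1&=|R|^2\Lambda_1\tq-[\Lambda_1,b]\tR_\theta-[\Lambda_1,|R|^2]D\tq,\\
J_2&=A(\Lambda_2-\omega\Lambda_1)\tR+[\Lambda_2,A]\tR-[\Lambda_2,b]\tq_\theta-\sigma[\omega,\gamma]\Lambda_1\tR .
\end{align*}
Consequently
\begin{equation}\label{dE}
\frac{dE}{dt}=\sum_\pm\Big(\tfrac12\big\la(b_\theta\pm i[\sigma,\omega])U_\pm,U_\pm\big\ra+\Re\la F_\pm,U_\pm\ra\Big).
\end{equation}
If $u$ stays in a compact subset of $\cO^2$ and $u_t$ is bounded in $X^2$, then
\begin{equation}\label{dE bound}
\frac{dE}{dt}\le C\big(\|\tu\|_s+\|u\|_s\|\tu\|_2\big)\|\tu\|_s+2\Re\la\gamma^2\Lambda_1\varphi_1,\Lambda_1\tR\ra+2\Re\la\Lambda_2\varphi_2,\Lambda_2\tq\ra .
\end{equation}
\end{proposition}
\begin{proof}
Applying $\Lambda_1$ and $\Lambda_2$ to the two equations gives
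\begin{align*}
D_t\Lambda_1\tR&=-|R|^2\omega\Lambda_2\tq+\Lambda_1\varphi_1+J_1,\\
D_t\Lambda_2\tq&=\sigma\omega(\gamma\Lambda_1\tR)+\Lambda_2\varphi_2+J_2 .
\end{align*}
Multiply the first by $\gamma$ and add $\pm i$ times the second to get \eqref{U eq}. Pairing with $U_\pm$ gives \eqref{dE}. By Lemmas \ref{lem: commutator} and \ref{lem: structure}, $[\sigma,\omega]$ is bounded on $L^2$ and $\|J_1\|+\|J_2\|\lesssim\|\tu\|_s+\|u\|_s\|\tu\|_2$. Since $\gamma:\cO^2\to H^2$ is smooth, $D_t\gamma$ is bounded. This proves \eqref{dE bound}.
\end{proof}

For a solution of $u_t=\cF(u)$ we take $\tu=u$ and $(\varphi_1,\varphi_2)=\cN(u)$, and we have $D_t\gamma=d\gamma(u)\cF(u)+b\gamma_\theta$. Every term above is then a function of $u$ alone.

\begin{corollary}\label{cor: smooth}
For $s\ge3$, $U_\pm$ and $F_\pm$ are smooth maps from $\cO^s$ to $L^2$. The right side of \eqref{dE} is a smooth function $\cD:\cO^s\to\R$, and $dE(u)\cF(u)=\cD(u)$ for smooth $u$.
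\end{corollary}
\begin{proof}
These quantities are composed of the smooth maps of Lemma \ref{lem: structure}, the functions $\gamma$ and $\sigma$, products, and the bounded bilinear maps of Lemma \ref{lem: commutator}. The last identity is \eqref{dE} at $t=0$ for the solution starting from $u$.
\end{proof}

\section{The Normal Form Correction}\label{sec: normal form}

In this section $s=5$ and $u=u_*+(r,q)$, and $\delta:=\|(r,q)\|_5$ is small. The superscript $(n)$ denotes the term of degree $n$ in the Taylor expansion at $u_*$. We set
\[
\eta=-(1+D)^{-1}r,\qquad v_\pm=U_\pm^{(1)}=\Lambda_1r\pm i\Lambda_2q .
\]

\subsection{The Expansion at the Disc}
Write $Z=w(1+\zeta)$, so that $\zeta=\eta+(1+D)^{-1}r^2+O(\delta^3)$. By \eqref{K}, $K=1+\sum_{j,k\geq0}\hat\zeta(j+k)w^jw'^k$. Hence \eqref{G} gives $wG=\zeta-\hat\zeta(0)+O(\delta^2)$. We also have $p=q+\Pi(\bar qr+q\bar r)$. So $\cF(u_*)=0$, and the linearization of \eqref{system} is
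\begin{equation}\label{linear}
r_t=-(1+D)q,\quad q_t=(1-D)\eta-\hat\eta(0),\qquad\text{which gives}\qquad\partial_tv_\pm=\pm i\omega v_\pm .
\end{equation}
At $u_*$ we have $U_\pm=b=0$ and $\gamma=\sigma=1$. Linearizing \eqref{U eq} and comparing with \eqref{linear}, we see that $F_\pm$ and its differential vanish at $u_*$. Corollary \ref{cor: smooth} and \eqref{dE} now give
\begin{equation}\label{taylor}
\|U_\pm-v_\pm\|+\|F_\pm\|\lesssim\delta^2,\qquad\cD(u)=\cD^{(3)}(r,q)+O(\delta^4),
\end{equation}
where $\cD^{(3)}$ is a bounded cubic form on $X^5$.

Suppose next that $r$ and $q$ contain only frequencies $k\ge2$, a property preserved by \eqref{linear}. Then $(r,q)\mapsto v=(v_+,v_-)$ is an isomorphism onto the pairs in $L^2$ with such frequencies, and we write $\cC(v)=\cD^{(3)}(r,q)$. The cubic part of $\cD=dE\,\cF$ is
\begin{equation}\label{cubic}
\cC(v)=2\Re\la\cF_1^{(2)},\Lambda_1^2r\ra+2\Re\la\cF_2^{(2)},\Lambda_2^2q\ra+dE^{(3)}\cF^{(1)} .
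\end{equation}
We list the terms which enter here, although only their shape will matter. Expanding $\log K$ in \eqref{G} to second order gives $wG=\zeta-\eta^2-\Pi(\eta\bar r)+O(\delta^3)$, modulo constants. Also $A^{(1)}=2\Re\eta$. Hence, modulo constants in the second line,
\begin{align*}
\cF_1^{(2)}&=qDr-r(1+D)q-(1+D)\Pi(\bar qr+q\bar r),\\
\cF_2^{(2)}&=q(D-1)q-rD\eta-D\Pi(|q|^2+|\eta|^2)+\tfrac{1-D}{1+D}\,r^2-\eta^2-\Pi(\eta\bar r),\\
E^{(3)}&=2\big\la\Re(\eta-r)\,\Lambda_1r,\Lambda_1r\big\ra .
\end{align*}

Call $c\,k^{a_1}(k+1)^{a_2}(k-1)^{a_3/2}$, with $c\in\C$ and $a_1,a_2,a_3\in\mathbb Z$, a \emph{monomial} of degree $a_1+a_2+a_3/2$. Each of $r$, $q$, $\eta$ is obtained from $v_\pm$ by monomial multipliers, of degree $-s$, $-s-\frac12$, $-s-1$ respectively. In \eqref{cubic} we move the outer multipliers onto $\Lambda_1^2r$ or $\Lambda_2^2q$, on which $\Pi$ is the identity. Then $\cC$ becomes the real part of a finite sum of integrals of three factors. Each factor is a monomial multiplier applied to $v_\pm$, or the conjugate of one. In every term the three degrees add up to at most $\frac12-s=-\frac92$.

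Such an integral vanishes unless exactly one or two of the factors are conjugated. Since we take real parts, we may assume that exactly one is. Ordering the frequencies of the other two, we get, for trigonometric polynomials $v$,
\begin{equation}\label{C}
\cC(v)=\Re\sum_{\iota\in\{+,-\}^3}\ \sum_{2\le j\le k}m_\iota(j,k)\,\hat v_{\iota_1}(j)\,\hat v_{\iota_2}(k)\,\overline{\hat v_{\iota_3}(j+k)} .
\end{equation}
Here, apart from a factor $\frac12$ when $j=k$,
\begin{equation}\label{shape}
\begin{gathered}
m_\iota(j,k)\text{ is a fixed finite sum of products }\mu_1(j)\mu_2(k)\mu_3(j+k)\\
\text{of monomials whose degrees add up to at most }-\tfrac92 .
\end{gathered}
\end{equation}

\subsection{The Symbol of the Correction}
For $2\le j\le k$ put
\[
\Theta_\iota(j,k)=\iota_1\omega(j)+\iota_2\omega(k)-\iota_3\omega(j+k),\qquad n_{\iota,j}(k)=\frac{m_\iota(j,k)}{i\Theta_\iota(j,k)} ,
\]
and set $m_\iota(j,k)=n_{\iota,j}(k)=0$ for $k<j$. Up to sign, $\Theta_\iota$ is one of the four factors in \eqref{resonance}, so it does not vanish. To verify \eqref{resonance}, note that $\omega(j+k)^2=\omega(j)^2+\omega(k)^2+1$. The product is therefore $(1-2\omega(j)\omega(k))(1+2\omega(j)\omega(k))$.

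\begin{lemma}\label{lem: symbol}
For all $j\ge2$ we have $\sup_k|m_\iota(j,k)|+|n_{\iota,j}|_0\lesssim j^{-4}$.
\end{lemma}
\begin{proof}
Fix $\iota$ and $j$ and drop them from the notation. All constants below are independent of $j$.

\emph{Step 1: $m$ and $n$ are bounded as $k\to\infty$.} For $k>2j$, choose $v$ whose only nonzero Fourier coefficients are $\hat v_{\iota_1}(j)$, $\hat v_{\iota_2}(k)$ and $\hat v_{\iota_3}(j+k)$, all of modulus one. Only one term of \eqref{C} survives, and with suitable phases it equals $|m(k)|$. Since $\cC$ is bounded on $L^2$, $m$ is bounded. As $k\to\infty$, $|\Theta|$ tends either to $\omega(j)\ge1$ or to $\infty$. So $n$ is bounded too.

\emph{Step 2: bounds for $|k|\approx j$.} Write $k=\kappa^2$ and allow complex $\kappa$ with $|\kappa|^2\ge3j$. Define $\sqrt{k+c}=\kappa(1+c\kappa^{-2})^{1/2}$ for $|c|\le j+1\le|k|/2$. By \eqref{shape}, $m$ and $\Theta$ become holomorphic functions of $\kappa$ in this region, with at most a pole at infinity. Identity \eqref{resonance} remains valid. Both in this region and for real $k\ge j$, its right side has modulus $\gtrsim j|k|$, and each factor on its left has modulus $\lesssim|k|^{1/2}$. Hence $|\Theta|\gtrsim j|k|^{-1/2}$. So $n$ is also holomorphic in the region, with at most a pole at infinity. On the circle $|k|=3j$, and for integers $j\le k\le3j$, each monomial in \eqref{shape} has modulus comparable to $j$ raised to its degree. There we obtain
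\begin{equation}\label{mn}
|m|\lesssim j^{-9/2},\qquad|n|\lesssim j^{-5}.
\end{equation}

\emph{Step 3: the maximum principle.} By Step 1, neither $m$ nor $n$ has a pole at $\kappa=\infty$. By the maximum modulus principle, \eqref{mn} holds throughout $|\kappa|^2\ge3j$, and hence for all integers $k$. For real $k\ge12j$, Cauchy's estimate on the disc of radius $\kappa/2$ about $\kappa$ gives $|dn/dk|\lesssim j^{-5}/k$. For integers $k\le12j$, \eqref{mn} gives $\la k\ra|n(k+1)-n(k)|\lesssim j^{-4}$.
\end{proof}

In particular the right side of \eqref{C} is a bounded cubic form on $L^2\times L^2$. We use it as the definition of $\cC$ on that space.

\subsection{The Modified Energy}
With $M_{\iota,j}=w^jn_{\iota,j}(D)$, define
\begin{equation}\label{B}
\cB(U)=\Re\sum_\iota\sum_{j\ge2}\hat U_{\iota_1}(j)\,\la M_{\iota,j}U_{\iota_2},U_{\iota_3}\ra,\qquad\cE=E-\cB(U).
\end{equation}
Thus $\cB$ is \eqref{C} with $m_\iota$ replaced by $m_\iota/(i\Theta_\iota)$. By Lemma \ref{lem: symbol}, $\|M_{\iota,j}\|\lesssim j^{-4}$.

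\begin{proposition}\label{prop: modified}
There is $\delta_0>0$ such that every normalized smooth solution satisfies
\[
\cE\approx\delta^2,\qquad\Big|\frac{d\cE}{dt}\Big|\lesssim\delta^4
\]
at all times when $\delta\le\delta_0$.
\end{proposition}
\begin{proof}
By \eqref{low modes}, deleting the frequencies $0$ and $1$ changes $(r,q)$ by $O(\delta^2)$. Hence $E\approx\delta^2$, while $|\cB(U)|\lesssim\delta^3$. This proves the first claim. For the same reason, \eqref{taylor} gives
\[
\frac{dE}{dt}=\cC(v)+O(\delta^4)=\cC(U)+O(\delta^4).
\]

To differentiate $\cB(U)$, put $\tau=\sigma-1$ and write \eqref{U eq} as
\[
\partial_tU_\pm=\pm i\omega U_\pm+T_\pm U_\pm+F_\pm,\qquad T_\pm=-b\partial_\theta\pm i\tau\omega,\qquad\|b\|_{H^2}+\|\tau\|_{H^2}\lesssim\delta .
\]
The terms $\pm i\omega U_\pm$ contribute exactly $\cC(U)$, by the definition of $n_{\iota,j}$. The terms $F_\pm$ contribute $O(\delta^4)$, by \eqref{taylor}. The term $T_\pm U_\pm$ in the first factor of \eqref{B} also contributes $O(\delta^4)$, because its $j$th Fourier coefficient is bounded by a multiple of $j\|T_\pm U_\pm\|_{H^{-1}}\lesssim j\delta^2$.

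There remain the terms $T_\pm U_\pm$ in the other two factors. Dropping the indices $\iota$ and $j$ from $M$, $m$ and $n$, these give
\[
\Re\sum_\iota\sum_{j\ge2}\hat U_{\iota_1}(j)\,\big\la(MT_{\iota_2}+T_{\iota_3}^*M)U_{\iota_2},U_{\iota_3}\big\ra .
\]
By Lemma \ref{lem: commutator}, $T_\pm+T_\pm^*=b_\theta\pm i[\tau,\omega]$ has norm $O(\delta)$. It is therefore enough to prove that
\begin{equation}\label{key}
\|MT_{\iota_2}-T_{\iota_3}M\|\lesssim j^{-3}\delta .
\end{equation}
Using $Dw^j=w^j(D+j)$, we compute
\[
MT_{\iota_2}-T_{\iota_3}M=w^j\Big(-[n(D),b]\partial_\theta+i\iota_2[n(D),\tau]\omega+ijb\,n(D)+i\tau\big(\iota_2\omega(D)-\iota_3\omega(D+j)\big)n(D)\Big).
\]
The first two terms have norm $O(j^{-4}\delta)$, by Lemma \ref{lem: commutator} with $\mu=0$ and Lemma \ref{lem: symbol}. The third has norm $O(j^{-3}\delta)$. In the fourth, the multiplier following $i\tau$ has symbol
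\[
(\Theta_\iota-\iota_1\omega(j))n=-im-\iota_1\omega(j)n=O(j^{-3}).
\]
This proves \eqref{key}. Hence $\frac d{dt}\cB(U)=\cC(U)+O(\delta^4)$, and the proposition follows.
\end{proof}

\section{Long Time Well-Posedness}\label{sec: long}

In this section constants may depend on the bound for $\|f\|_{C^7}+\|g\|_{C^7}$.

\subsection{The Initial Data}
The boundary problem is invariant under $z\mapsto z-c_0-c_1t$. We choose $c_0$ and $c_1$ to be the averages of $x$ and $\bfv$ over $\Omega_0$. For small $\epsilon$ we have $c_0=O(\epsilon)$. By the maximum principle, $c_1=v_0+O(\epsilon)$. In the new frame \eqref{normalized} holds at $t=0$, the origin lies in $\Omega_0$, and
\[
\|z_0-e^{i\alpha}\|_{C^7}+\|z_1\|_{C^7}\lesssim\epsilon .
\]
Lemma \ref{lem: RM}, applied near the unit circle, gives $\|h-\alpha\|_{C^6}\lesssim\epsilon$. Therefore $Z-w=(z_0-e^{ih})\circ h^{-1}$ and $V=\bar z_1\circ h^{-1}$ are $O(\epsilon)$ in $C^6$. The initial datum $u_0=(1/Z',wV)$ thus satisfies
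\begin{equation}\label{initial}
\|u_0-u_*\|_5\lesssim\epsilon .
\end{equation}

\subsection{Completion of the Proof}
By Proposition \ref{prop: equivalence}(b), the lifespan bound in Theorem \ref{thm: main} follows from the next result. Note that the equation $h_t=b(t,h)$ can be solved for as long as $u$ is smooth.

\begin{theorem}\label{thm: long}
There are $\epsilon_0,c,C>0$ such that for $0<\epsilon\le\epsilon_0$ the solution with initial datum $u_0$ has $T^*>c\epsilon^{-2}$, and
\[
\|Z(t)-w\|_{H^6}+\|V(t)\|_{H^{11/2}}\le C\epsilon\qquad\text{for }0\le t\le c\epsilon^{-2}.
\]
\end{theorem}
\begin{proof}
The solution is normalized, by Lemma \ref{lem: center}. As long as $\delta\le\delta_0$, Proposition \ref{prop: modified} gives $|d\cE/dt|\le C_1\cE^2$. Hence $\cE(t)\le2\cE(0)$ provided $2C_1\cE(0)t\le1$. By \eqref{initial}, $\cE(0)\lesssim\epsilon^2$. So for suitable $c$ and $C_2$ we get $\delta(t)\le C_2\epsilon$ when $t\le c\epsilon^{-2}$. If $C_2\epsilon_0<\delta_0$, continuity shows that this bound holds for all $t<T^*$ with $t\le c\epsilon^{-2}$. A small closed ball about $u_*$ in $X^5$ is a compact subset of $\cO^4$. Theorem \ref{thm: lwp} therefore gives $T^*>c\epsilon^{-2}$. The bounds on $Z$ and $V$ follow from the bound on $\delta$.
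\end{proof}

\section{Local Well-Posedness}\label{sec: local}

We use vanishing viscosity, as in \cite{Wu97}. Only Lemma \ref{lem: structure} and Proposition \ref{prop: energy} are needed.

\begin{proof}[Proof of Theorem \ref{thm: lwp}]
\emph{Step 1: an a priori bound.} Let $0\le\nu\le1$, and let $u$ be a smooth solution of
\begin{equation}\label{viscous}
u_t=\cF(u)-\nu D^2u
\end{equation}
which stays in a compact set $\cK\subset\cO^4$. Then $\|u_t\|_2\le C_\cK$. Apply \eqref{dE bound} with $\tu=u$ and $(\varphi_1,\varphi_2)=\cN(u)-\nu D^2u$. With $\rho=\Lambda_1R$, the viscosity contributes
\[
-2\nu\|\gamma D\rho\|^2+\nu\la(\gamma^2)_{\theta\theta}\rho,\rho\ra-2\nu\|D\Lambda_2q\|^2\le C_\cK\|\rho\|^2 .
\]
Since $\cN$ is tame, the quantity $e_s=E+\|u\|_0^2\approx\|u\|_s^2$ satisfies
\begin{equation}\label{gronwall}
\frac{de_s}{dt}\le C_{\cK,s}(1+e_s)\qquad\text{for every }s\ge2,
\end{equation}
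uniformly in $\nu$.

\emph{Step 2: existence.} For $\nu>0$, \eqref{viscous} is a semilinear heat equation. Indeed $\cF:\cO^s\to X^{s-1}$ is tame, and $e^{-\nu tD^2}:X^{s-1}\to X^s$ has norm $O(1+(\nu t)^{-1/2})$. The contraction principle and Duhamel's formula give a smooth solution with $u(0)=u_0$, which continues while it stays in a compact subset of $\cO^4$.

Choose $\beta>0$ so that the ball $\|u-u_0\|_4\le\beta$ lies in $\cO^4$. This ball is compact in $\cO^2$, so on it $e_6\approx\|u\|_6^2$ with fixed constants. Let $\cK$ be the part of the ball where $\|u\|_6\le L$, with $L$ large in terms of these constants and $\|u_0\|_6$. Then $\cK$ is compact in $\cO^4$, and $\|u_t\|_4\le C_\cK$ while $u\in\cK$. This bound and \eqref{gronwall} with $s=6$ keep the solution in $\cK$ on an interval $[0,T]$ independent of $\nu$. By \eqref{gronwall}, all the norms $\|u\|_s$ and $\|u_t\|_s$ are bounded there uniformly in $\nu$. The Arzel\`a--Ascoli theorem gives a smooth solution of $u_t=\cF(u)$ as $\nu\to0$ along a sequence.

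\emph{Step 3: continuation.} Suppose $T^*<\infty$ and $u$ stays in a compact subset of $\cO^4$. By \eqref{gronwall} with $\nu=0$, $u(t)$ converges in every $X^s$ as $t\to T^*$, and the limit lies in $\cO^4$. Step 2 then extends the solution, a contradiction.

\emph{Step 4: uniqueness.} Let $u^1,u^2\in C_t\cO^3\cap C^1_tX^2$ be solutions on a compact time interval. Their difference $\tu=u^1-u^2$ satisfies
\[
\tu_t+\cL_{u^1}\tu=\cN(u^1)-\cN(u^2)-(\cL_{u^1}-\cL_{u^2})u^2 .
\]
Smooth maps are Lipschitz on compact sets, and $u^2$ is bounded in $X^3$. By Lemma \ref{lem: structure}, the right side is therefore $O(\|\tu\|_2)$ in $H^2\times H^{5/2}$. In particular $\|\tu_t\|_0\lesssim\|\tu\|_2$. Now \eqref{dE bound} with $s=2$ gives
\[
\frac d{dt}\big(E+\|\tu\|_0^2\big)\lesssim E+\|\tu\|_0^2 .
\]
So $\tu$ vanishes if it vanishes initially.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
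After a translation, $0\in\Omega_0$. By Lemma \ref{lem: RM} the data determine a smooth $u_0\in\cO^2$ and a smooth $h(0,\cdot)$. Theorem \ref{thm: lwp} and Proposition \ref{prop: equivalence}(b) produce a smooth solution $z$.

Suppose another classical solution has the same position and velocity as $z$ at a time $t_0$. Translate a point of $\Omega(t_0)$ to the origin. By Proposition \ref{prop: equivalence}(a) and Theorem \ref{thm: lwp}, the two solutions have the same $u$ for a short time after $t_0$. They also have the same $h$, since $h_t=b(t,h)$. Thus they coincide for a short time after $t_0$, and by continuity they coincide as long as both exist. The lifespan bound is Theorem \ref{thm: long}.
\end{proof}

\appendix
\section{The Riemann Mapping}\label{app: RM}

The first assertion below is the Kellogg--Warschawski theorem \cite[Theorems 3.5 and 3.6]{Pom}. The second holds even with real analytic dependence \cite{LR}; we include the short argument for smoothness.

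\begin{lemma}\label{lem: RM}
Let $m\ge2$ and $0<\beta<1$. Let $z\in C^{m,\beta}$ be a counterclockwise embedded closed curve bounding a domain $\Omega\ni0$. Then the Riemann mapping $Z:\D\to\Omega$ with $Z(0)=0$ and $Z'(0)>0$ extends to a $C^{m,\beta}$ diffeomorphism of the closures. If $h$ is defined by $z=Z(e^{ih})$, then $z\mapsto e^{ih}$ is a smooth map from this open subset of $C^{m,\beta}$ to $C^{m,\beta}$.
\end{lemma}
\begin{proof}[Proof of the second assertion]
We have $Z^{-1}(x)=xe^{\chi+i\psi}$, where $\chi$ is harmonic in $\Omega$ with boundary values $-\log|x|$, and $\psi$ is its conjugate with $\psi(0)=0$. Thus $h=\arg z+\psi\circ z$.

Fix a curve $z_*$ with domain $\Omega_*$. For $z$ near $z_*$, a bounded linear extension operator gives $C^{m,\beta}$ diffeomorphisms $\Psi_z:\overline{\Omega}_*\to\overline\Omega$, affine in $z$, with $\Psi_z\circ z_*=z$ and $\Psi_z(0)=0$. The function $\chi\circ\Psi_z$ solves a Dirichlet problem on $\Omega_*$ whose coefficients in $C^{m-2,\beta}$ and data in $C^{m,\beta}$ depend smoothly on $z$. By Schauder theory and the smoothness of operator inversion, $\chi\circ\Psi_z\in C^{m,\beta}$ depends smoothly on $z$. By the Cauchy--Riemann equations so does $\psi\circ\Psi_z$, and hence so does $h$.
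\end{proof}

\section*{Notations}
\begin{align*}
&D=-i\partial_\theta,\qquad D_t=\partial_t+b\partial_\theta,\qquad\{f,g\}=\bar fDg-D\Pi(\bar fg),\qquad\omega(k)=\sqrt{k-1}.\\
&u=(R,q)=(1/Z',wV),\qquad V=\bar\bfv\circ Z,\qquad G=\mathfrak g\circ Z,\qquad r=R-1,\qquad\eta=-(1+D)^{-1}r.\\
&p+ib=\bar qR,\qquad A=\{V,V\}+\{Z,Z\},\qquad\gamma=\sqrt A/|R|,\qquad\sigma=\sqrt A\,|R|.\\
&U_\pm=\gamma\Lambda_1R\pm i\Lambda_2q,\qquad v_\pm=\Lambda_1r\pm i\Lambda_2q,\qquad\cE=E-\cB(U),\qquad\delta=\|u-u_*\|_5 .
\end{align*}

\end{document}
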